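\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\bs}{\blacksquare}

\title{Pach's animal problem with four cubes at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{animal} is a topological ball made of finitely many cubes of the integer grid in $\R^3$. Pach asked whether every animal can be turned into a single cube through animals, with one cube added or removed in each step. We prove that the answer is positive if a step may change up to four nearby cubes. For an animal with $n$ cubes, polynomially many steps in a box of side $O(n)$ suffice. We also give a finite list of local moves that connects any two isotopic 3-manifolds made of grid cubes, and we show that Pach's original steps suffice once the grid is halved.
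\end{abstract}

\section{Introduction}

\subparagraph{Pach's animal problem.}
Divide $\R^3$ into unit cubes with integer vertices. A finite union of these cubes is a \emph{grid manifold} if it is a 3-manifold with boundary, and an \emph{animal} if it is homeomorphic to the 3-ball. Pach's question from 1988~\cite{orourke} is whether one can always pass from an animal to a single cube by changing one cube in each step and meeting only animals on the way.

Several restricted strategies are known to fail. Removals alone do not work for the balls of Furch~\cite{furch} and Bing~\cite{bing}, and additions alone need not lead to the bounding box~\cite{dh}. Tancer~\cite{tancer} built an animal in whose bounding box no cube at all can be changed. He asked whether the space needed for a transformation admits a computable bound.

In the positive direction, an unpublished report of Nakamura~\cite{nakamura} claims a solution that begins by magnifying the animal, one layer after another. Certain patterns of cubes block the magnification, and the appendix of~\cite{tancer} points out gaps in their treatment. We know of no earlier proof that any bounded number of cubes per step is enough.

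\subparagraph{Four cubes at a time.}
Our main result is that four cubes are enough. A step may both add and remove cubes, and boxes may have any of their axis-parallel orientations.

\begin{theorem}\label{t:main}
Every animal can be transformed to a single cube through animals so that each step changes only cubes in one box of size $1\times2\times2$ or $1\times1\times3$. For an animal with $n$ cubes, this can be done in $O(n^6)$ steps inside a box of side $O(n)$.
\end{theorem}

The method applies to every topological type. In Section~\ref{s:full} we define \emph{$k$-moves}. Such a move either attaches or detaches, along a disk, a box of size $1\times2\times2$ or $1\times1\times\ell$ with $\ell\le k$, or it shifts one cube diagonally within one fixed local pattern.

\begin{theorem}\label{t:general}
Two grid manifolds are ambient isotopic if and only if they are related by a sequence of $8$-moves. Any two animals are related by a sequence of $3$-moves.
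\end{theorem}

Steps with several cubes are needed only to double the size of the manifold. Let $2X$ denote the result of replacing each cube of $X$ with $2\times2\times2$ cubes.

\begin{theorem}\label{t:half}
If grid manifolds $X$ and $Y$ are ambient isotopic, then $2X$ can be transformed to $2Y$ by adding and removing single cubes, through grid manifolds isotopic to $X$. In particular, Pach's question has a positive answer for $2X$ whenever $X$ is an animal.
\end{theorem}

We do not settle the original question, with one cube per step in the given grid. Nor do we decide whether two or three cubes per step suffice.

Theorem~\ref{t:general} is a counterpart, for surfaces, of the theorem of Janse van Rensburg and Whittington~\cite{jvrw} that local moves connect all lattice polygons of a given knot type. It supplies an irreducible set of local moves for Monte Carlo sampling of self-avoiding lattice surfaces of a fixed isotopy type; see~\cite{oconnell} for such simulations of spheres. The theorems on cubulated moves for knots in $\R^3$ and $2$-knots in $\R^4$~\cite{hvv,dhv} allow arbitrary subdivision of the grid, which is exactly the operation that we have to avoid. In digital topology, the planar problem was solved in~\cite{rkn}. The report~\cite{nmi} treats a spatial version in which the intermediate sets need not be manifolds.

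\section{Sketch of the transformation (mostly in dimension 2)}

\subparagraph{Magnification.}
We first magnify the animal and then use the new room to reduce it. This plan is Nakamura's~\cite{nakamura}, and it is also outlined in a footnote of~\cite{tancer}.

View the animal as a stack of planar layers. To duplicate the layers from the top down, we must be able to turn three consecutive layers $(A,B,B)$ into $(A,A,B)$. This is a planar task. We have to change $B$ into $A$, a few cells at a time, without creating a $2\times2$ checkerboard.

\subparagraph{Two obstacles.}
In the following pictures $\bs$ is a cell of $A\cap B$, $\circ$ is a cell of $A\setminus B$, and $\cdot$ is in neither set.
\[
\begin{array}{cccc}
\cdot&\bs&\cdot&\cdot\\
\cdot&\circ&\circ&\bs\\
\bs&\circ&\circ&\cdot\\
\cdot&\cdot&\bs&\cdot
\end{array}
\hspace{25mm}
\begin{array}{ccccccc}
\bs&\cdot&\bs&\cdot&\bs&\cdot&\bs\\
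\circ&\circ&\circ&\circ&\circ&\circ&\circ\\
\cdot&\bs&\cdot&\bs&\cdot&\bs&\cdot
\end{array}
\]
In both pictures, adding some but not all of the cells $\circ$ to $B$ creates a checkerboard. The left picture accounts for the number four in Theorem~\ref{t:main}. The right one, a \emph{zipper}, can be arbitrarily long.

We prove that zippers are the only large obstacle. We open a zipper by temporarily removing one of its teeth $\bs$. This works unless the tooth leads to a part of $B\setminus A$. In an animal, these parts and the teeth between them form forests, so a count of edges produces a tooth that can be removed. For other manifolds we look at an outermost zipper instead.

\subparagraph{After the magnification.}
A doubled manifold can be magnified further by single cubes, until the grid is fine enough to follow a smooth isotopy. This gives Theorems~\ref{t:general} and~\ref{t:half}. For the polynomial bound we instead cut the animal along horizontal planes and cap the pieces, as in Alexander's proof of the Schoenflies theorem~\cite{alexander}. Thin bridges and punctures keep the result a ball throughout.

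\section{Full construction of the magnification}\label{s:full}

\subparagraph{Layers.}
We write $(a,b,c)$ for the cube $[a,a+1]\times[b,b+1]\times[c,c+1]$. The cubes of a grid manifold $X$ are \emph{black} and all others are \emph{white}. The \emph{layer} at height $c$ is the set of planar \emph{cells} $(a,b)$ such that $(a,b,c)$ is black. We list layers from bottom to top, and $B^r$ stands for $r$ copies of $B$. Two cells are \emph{neighbors} if they share an edge. A set of cells has a \emph{checkerboard} if, of the four cells at some vertex, it contains exactly two diagonal ones.

By Latecki's criterion~\cite{latecki}, a finite union of cubes is a manifold if and only if two patterns are absent: a checkerboard of four cubes around an edge, and eight cubes around a vertex among which one color occurs on exactly two antipodal cubes. Hence consecutive layers $A,B$ of a grid manifold have the following properties.
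\begin{itemize}
\item[(C1)] Neither $A$ nor $B$ has a checkerboard.
\item[(C2)] No cell of $A\setminus B$ is a neighbor of a cell of $B\setminus A$.
\item[(C3)] If a cell of $A\setminus B$ and a cell of $B\setminus A$ share a vertex, then one of the other two cells at this vertex lies in $A\cap B$ and the other lies outside $A\cup B$.
\end{itemize}

\subparagraph{The moves.}
Let $U$ be a box of white cubes that meets $X$ in a disk. Adding $U$ to $X$ is a \emph{box move}. So is the inverse operation, which is the same operation with the colors exchanged.

Next suppose that the cubes
\[
(0,0,0),\ (1,0,0),\ (0,1,0),\ (0,1,1),\ (0,1,2),\ (2,1,1),\ (2,1,2)
\]
are black and that, for $c=1,2,3$, the eight cubes surrounding $(0,1,c)$ in its layer are white. A \emph{slide} makes $(0,1,1)$ white and $(1,1,2)$ black. We use the same name for the images of this operation under symmetries of the grid and exchange of colors, and for their inverses.

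A \emph{$k$-move} is a slide or a box move with $U$ of size $1\times2\times2$ or $1\times1\times\ell$, where $\ell\le k$. Every $3$-move fits into one of the boxes of Theorem~\ref{t:main}.

\begin{lemma}\label{l:isotopy}
Box moves and slides turn a grid manifold into an ambient isotopic grid manifold.
\end{lemma}

\begin{proof}
A box move replaces a disk of $\partial X$ with the complementary disk of $\partial U$. This is a cellular move, and so it is realized by an ambient isotopy~\cite[Chapter~4]{rs}.

For a slide, let $Y$ be $X$ without the cube $(0,1,1)$. It is a manifold by Latecki's criterion. Each of the cubes $(0,1,1)$ and $(1,1,2)$ meets $Y$ in exactly two opposite facets, so it is a 1-handle attached to $Y$. It suffices to isotope the core of one handle to the core of the other, keeping its ends on $\partial Y$.

Put one end at $p=(1,\frac32,2)$. Let the other end $q$ run along the polygonal path in $\partial Y$ with vertices
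\[
(\tfrac12,\tfrac32,1),\quad(\tfrac12,\tfrac12,1),\quad(\tfrac32,\tfrac12,1),\quad(2,1,1),\quad(2,\tfrac32,\tfrac52).
\]
The open segment $pq$ always lies in the interior of $[0,2]^2\times[1,2]$ or of $[1,2]^2\times[1,3]$. Both boxes are white for $Y$, so these segments give the isotopy.
\end{proof}

\begin{lemma}\label{l:lift}
Let $(A,B,C)$ be consecutive layers of a grid manifold, with $C\subseteq B$. Let $U\subseteq A\setminus B$ be a rectangle such that $B\cup U$ has no checkerboard. Then adding $U$ to the middle layer is a box move.
\end{lemma}

\begin{proof}
The new box meets the lower layer in its whole bottom. It meets the middle layer in some unit squares on its sides, since contact along an isolated vertical edge would give a checkerboard in $B\cup U$. Every cube of the upper layer stands on a cube of the middle layer and thus adds no further contact. The bottom together with any set of side squares is a disk.
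\end{proof}

\subparagraph{Zippers.}
Fix consecutive layers $A\neq B$ of a grid manifold $X$. A \emph{terrace} is a component of $A\sd B$ under the neighbor relation. By (C2), it is either a \emph{floor}, contained in $A\setminus B$, or a \emph{ceiling}, contained in $B\setminus A$. We give definitions and proofs for floors. They apply to ceilings after exchanging the colors.

A rectangle $U\subseteq A\setminus B$ is \emph{liftable} if $B\cup U$ has no checkerboard. Let $e,f$ denote perpendicular unit vectors in $\Z^2$. A cell $u\in A\setminus B$ is \emph{blocked towards $e+f$} if
\[
u+e+f\in B\quad\text{and}\quad u+e,\ u+f\notin B.
\]
Thus a rectangle is liftable if and only if it is not blocked in the outward diagonal direction at any of its four corners. If $u$ is blocked towards $e+f$, then $u+e+f\in A$ by (C3), and (C1) gives
\begin{equation}\label{e:side}
u+e\in A\setminus B\quad\text{or}\quad u+f\in A\setminus B.
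\end{equation}

A cell $v\in A\setminus B$ is a \emph{fork with axis $\pm e$} if, for some $f\perp e$, we have $v+f\in B$ and $v$ is blocked towards both $e-f$ and $-e-f$.

A \emph{zipper} is a liftable row of consecutive cells $v_0,\dots,v_{\ell-1}\in A\setminus B$, with $\ell\ge3$, such that for a unit vector $f$ perpendicular to the row:
\begin{itemize}
\item the \emph{teeth} $t_i=v_i+(-1)^if$ all lie in $A\cap B$;
\item the \emph{gaps} $g_i=v_i-(-1)^if$ all lie outside $B$, and $g_i\notin A$ for $1\le i\le\ell-2$.
\end{itemize}

\begin{lemma}\label{l:zipper}
Suppose that no rectangle of size $1\times1$, $1\times2$ or $2\times2$ is liftable.
\begin{itemize}
\item[(a)] If $v,v+e\in A\setminus B$, $v+f\in B$, and $v$ is blocked towards $e-f$, then $v$ or $v+e$ is a fork with axis $\pm e$.
\item[(b)] Every terrace contains a fork.
\item[(c)] Every fork lies in a zipper parallel to its axis.
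\end{itemize}
\end{lemma}

\begin{proof}
Every cell of $A\setminus B$ is blocked in some direction. In particular,
\begin{equation}\label{e:opposite}
\text{no cell of $A\setminus B$ has two opposite neighbors in $B$.}
\end{equation}

(a) Put $v'=v+e$. The cells $v+f$ and $v'-f$ lie in $B$, and $\{v,v'\}$ is not liftable. Hence $v$ is blocked towards $-e-f$, or $v'$ is blocked towards $e+f$. In the first case $v$ is a fork. In the second case $v'+f\notin B$, so $v'$ is also blocked towards $-e+f$, and $v'$ is a fork.

(b) Suppose that some floor contains no fork. By~\eqref{e:side}, it contains a cell $v$ with a neighbor $v+f\in B$. This cell is blocked towards $e-f$ for some $e\perp f$. Part (a) gives $v+e\notin A\setminus B$, and then~\eqref{e:side} gives $v'=v-f\in A\setminus B$.

Since $v+f$ and $v'+e$ lie in $B$, three corners of the rectangle $\{v,v'\}$ are unblocked. So $v'$ is blocked towards $-e-f$. Now $(v',-f,e)$ satisfies the same assumptions as $(v,e,f)$. Repeating the argument twice, we find that
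\[
v,\quad v-f,\quad v-f-e,\quad v-e
\]
lie in $A\setminus B$ and have neighbors in $B$ in the directions $f,e,-f,-e$, respectively. These four cells form a liftable square, a contradiction.

(c) Let $v$ be a fork with axis $\pm e$ and with $v+f\in B$. The cell $v-f$ is not in $B$ and lies between two cells of $B$, so it is not in $A$ by~\eqref{e:opposite}. Hence $v\pm e\in A\setminus B$ by~\eqref{e:side}. Each of these two cells has a neighbor in $B$ in direction $-f$, and by~\eqref{e:opposite} none in direction $f$. If $v+e$ is blocked in a direction pointing away from $v$, that direction is $e+f$, and $v+e$ is a fork as in (a). The same holds for $v-e$.

Take the maximal row of consecutive forks with axis $\pm e$ that runs through $v$ in direction $e$, and extend it by one cell at each end. The preceding paragraph shows that this is a zipper.
\end{proof}

\subparagraph{Opening a zipper.}
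Fix $k\ge3$. Call a rectangle \emph{admissible} if its size is $2\times2$ or $1\times\ell$ with $\ell\le k$. A layer $B'$ is a \emph{modification} of $B$ over $A$ if there is a layer $C$ such that
\[
(A,B,B,B)\longrightarrow(A,B',C,B)
\]
is a $k$-move, and each of $B'\sd C$ and $C\sd B$ is empty or an admissible rectangle. By Lemma~\ref{l:lift}, recoloring an admissible liftable rectangle is a modification, with $C=B$.

Let $t_i$ be a tooth of a zipper, with $1\le i\le\ell-2$. Its neighbors $v_i,g_{i-1},g_{i+1}$ lie outside $B$. We call its fourth neighbor $s_i$ the \emph{stem}, and we call $t_i$ a \emph{neck} if $s_i\in B\setminus A$.

\begin{lemma}\label{l:tooth}
If $2\le i\le\ell-2$ and $t_i$ is not a neck, then $B'=B\setminus\{t_i\}$ is a modification of $B$. The row $v_0,\dots,v_{i-1}$ is liftable for the pair $A,B'$.
\end{lemma}

\begin{proof}
If $s_i\in A\cap B$, then the cubes over $t_i$ and $s_i$ are black in all three layers $(A,B,B)$. The middle cube over $t_i$ therefore meets the white cubes in exactly three side facets, which form a disk. Removing it is a box move, and we take $C=B$.

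If $s_i\notin B$, then by (C1) none of the eight cells around $t_i$ lies in $B$. We apply a slide in which $v_i,v_{i-1},t_i,t_{i-2}$ play the roles of $(0,0),(1,0),(0,1),(2,1)$. Here $C=B\cup\{g_{i-1}\}$, and the two differences are $\{t_i,g_{i-1}\}$ and $\{g_{i-1}\}$.

The row remains unblocked at the two outer corners of $v_0$. At the outer corners of $v_{i-1}$ it is unblocked because $t_{i-1}\in B'$ and $t_i\notin B'$.
\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{l:progress}
Let $k=8$, or let $k=3$ and let $X$ be an animal. Then one or two modifications over $A$ turn $B$ into a layer $B^*$ with $|A\sd B^*|<|A\sd B|$.
\end{lemma}

\begin{proof}
Assume the contrary. Then no admissible rectangle is liftable. So every terrace contains a zipper by Lemma~\ref{l:zipper}, and every zipper has length $\ell>k$. Removing $t_i$ and lifting $v_0,\dots,v_{i-1}$ would change $|A\sd B|$ by $1-i$. By Lemma~\ref{l:tooth}, in every zipper, numbered from either end,
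\begin{equation}\label{e:necks}
t_i\text{ is a neck whenever }2\le i\le\min(k,\ell-2).
\end{equation}

\emph{The case of an animal, $k=3$.} Every zipper has at least two necks: $t_2,t_3$ if $\ell\ge5$, and $t_1,t_2$ if $\ell=4$. Let there be $p$ floors and $q$ ceilings. Form a multigraph on the terraces in which each neck $t_i$ of a zipper in a floor joins this floor to the ceiling containing $s_i$. The stem is the only neighbor of $t_i$ in $B$, so the cell $t_i$ determines both ends of its edge. Thus there are at least $2p$ edges.

We claim that the multigraph is a forest. For a neck $t$, let $F_t$ be the square shared by the cubes over $t$ in the layers $A$ and $B$. No neighbor of $t$ lies in $A\cap B$, and so $\partial F_t\subseteq\partial X$. A cycle using the edge $t$ would give a closed curve in the interior of $X$. This curve follows floors in layer $A$, follows ceilings in layer $B$, and changes layer at the necks of the cycle. It crosses $F_t$ exactly once, so it links $\partial F_t$. But it is null-homologous in the interior of the ball $X$, which misses $\partial F_t$. This proves the claim, and hence
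\[
2p\le p+q-1.
\]
By Alexander duality, $H_1(\R^3\setminus X)=0$. The same argument with the colors exchanged therefore gives $2q\le p+q-1$. The two inequalities contradict each other.

\emph{The general case, $k=8$.} We may assume that some zipper is parallel to the $x$-axis. Among all such zippers, in floors and in ceilings, choose one with the largest $y$-coordinate. By symmetry, assume that it lies in a floor and that $v_j=(j,0)$. Choose $i\in\{4,5\}$ with $t_i=(i,1)$. By~\eqref{e:necks}, the stems $(i-2,2)$, $(i,2)$ and $(i+2,2)$ lie in $B\setminus A$.

The cell $(i,2)$ is blocked as a cell of a ceiling. Thus one of its neighbors $w=(i\pm1,2)$ lies in $B$. The gap $w-(0,1)$ lies outside $A\cup B$. If $w$ were in $A$, then $w$ and $t_i$ would form a checkerboard in $A$. Hence $w\in B\setminus A$.

Now $w$ is blocked too, necessarily in a direction of increasing $y$, because $w-(0,1)\notin B$. Both cells $w\pm(1,0)$ are stems in $B\setminus A$. Lemma~\ref{l:zipper}(a) and (c), with the colors exchanged, give a zipper in the row $y=2$. This contradicts our choice.
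\end{proof}

\subparagraph{Stretching.}
Let $L_1,\dots,L_h$ be the layers of $X$, and put $L_0=L_{h+1}=\emptyset$. Given integers $z_0<\dots<z_h$, place $L_i$ at all heights $c$ with $z_{i-1}<c\le z_i$. We call the result a \emph{stretching} of $X$, and we say that the pair $L_i,L_{i+1}$ sits at height $z_i$. Stretchings in the other two directions are defined in the same way. Every stretching is ambient isotopic to $X$.

\begin{proposition}\label{p:stretch}
A grid manifold $X$ is related to each of its stretchings $X'$ by $8$-moves. If $X$ is an animal, then $3$-moves suffice. If this animal has $n$ cubes and $X\cup X'$ has diameter $O(n)$, then $O(n^2)$ such moves in a box of side $O(n)$ suffice.
\end{proposition}

\begin{proof}
Consider a pair $A,B$ of consecutive layers. After a modification, $A$ and $B'$ are again consecutive layers of a grid manifold isotopic to $X$: repeat $B$ three times and perform the move. So Lemma~\ref{l:progress} can be iterated. We obtain successive modifications
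\[
B=B_0,B_1,\dots,B_m=A,\qquad m\le2|A\sd B|,
\]
with auxiliary layers $C_0,\dots,C_{m-1}$. For $M\ge3$ we can perform
\[
(A,B_j^M)\longrightarrow(A,B_{j+1},C_j,B_j^{M-2})\longrightarrow\cdots\longrightarrow(A,B_{j+1}^{M-2},C_j,B_j).
\]
After the first move, we use Lemma~\ref{l:lift} to push first the rectangle $C_j\sd B_j$ and then the rectangle $B_{j+1}\sd C_j$ upwards, one layer at a time. Consequently, if $M\ge2m+1$, then $O(mM)$ moves turn $(A,B^M)$ into
\[
(A^{M-2m+1},C_{m-1},B_{m-1},\dots,C_0,B_0).
\]
The same procedure turns $(A^{r+1},B^{M-r})$ into the same stack whenever $M-r\ge2m+1$. Moves are reversible. Hence we can raise the pair $A,B$ by any amount that leaves at least $2m+1$ copies of $B$ above it.

Let $m_i$ be the number $m$ for the pair $L_i,L_{i+1}$. Choose heights $z''_i$, at least as large as the heights of this pair in $X$ and in $X'$, with $z''_{i+1}-z''_i\ge2m_i+1$. Raising the pairs to these heights in the order $i=h,\dots,0$ turns both $X$ and $X'$ into the same manifold.

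For an animal with $n$ cubes we have $h\le n$ and $\sum m_i\le4n$. Thus all heights can be chosen in an interval of length $O(n)$. Each modification affects only cells in or next to the current set $A\sd B_j$, so the horizontal extent is $O(n)$ too. The bounds follow.
\end{proof}

\section{Reducing the magnified animal}

\subsection{Single cubes after doubling}

Write $X\approx Y$ if $2X$ and $2Y$ are related by \emph{single moves}, that is, by box moves of one cube. We will use the following observation: a union of facets of a cube is a disk if and only if it contains some facet but not the opposite one.

A \emph{complex} is a finite set of vertices, edges, squares and cubes of the grid that is closed under taking faces. Its \emph{expansion} $N(K)$ is the union of the cubes $(a,b,c)$ such that $(a,b,c)/2$ is the center of a face of $K$. This operation is also used in~\cite{tancer}. If a cube of $N(K)$ has an odd coordinate, then changing that coordinate by $\pm1$ gives another cube of $N(K)$. This excludes both of Latecki's patterns, so $N(K)$ is a grid manifold. Up to similarity, $N(K)$ is the $\frac14$-neighborhood of $K$ in the maximum norm, and so it is homotopy equivalent to $K$.

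We regard a grid manifold $X$ also as a complex. Then $N(X)$ arises from $X$ by inserting between any two consecutive layers their union, in each of the three directions in turn.

\begin{lemma}\label{l:single}
For a grid manifold $X$, we have $X\approx Y$ in each of the following cases.
\begin{itemize}
\item[(a)] $Y$ arises from $X$ by a single move.
\item[(b)] $Y$ arises from $X$ by replacing layers $(A,B,B)$ with $(A,A\cup B,B)$.
\item[(c)] $Y$ is a stretching of $X$, or $Y=N(X)$.
\item[(d)] $X=N(K)$ and $Y=N(K')$, where $K$ collapses to $K'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that a cube is added. Orient the axes so that, for some axis, its lower facet lies in $X$ and its upper facet does not. Add its eight small cubes in lexicographic order. Each of them meets the current manifold in a union of facets. For the chosen axis, this union contains the lower facet and not the upper one, so it is a disk.

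(b) Let $A',B'$ be the corresponding layers of $2X$. It suffices to pass from $B'$ to $A'\cup B'$ by adding single cells without creating a checkerboard. By Lemma~\ref{l:lift}, we can then do so in the lowest copy of $B'$ and afterwards in the next copy.

By (C1) and (C3), $A\cup B$ has no checkerboard. Group the small cells into $2\times2$ tiles centered at the vertices of the original grid, and treat the tiles in lexicographic order. At the center of a tile there is no checkerboard initially or finally, so we can order the additions in the tile to avoid one. At any other vertex, a checkerboard could arise only if all four cells are among those to be added. These cells lie in two or four tiles, and the first two of them to be added are neighbors. Hence no checkerboard arises.

(c) By (b) and its mirror image,
\[
(A,B,B)\approx(A,A\cup B,B)\approx(A,A,B).
\]
This gives all stretchings. To insert the unions in one direction, repeat each layer twice and apply (b).

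(d) Let $K=K'\cup\{\sigma,\tau\}$, where $\tau$ is the only face of $K$ properly containing $\sigma$. Write $Q_\rho$ for the cube of $N(K)$ that corresponds to a face $\rho$. We add $Q_\tau$ and then $Q_\sigma$ to $N(K')$.

Suppose that $Q_\rho$ touches $Q_\tau$, where $\rho\in K'$. Since $\rho$ does not contain $\sigma$, some coordinate of the vector from $Q_\tau$ to $Q_\rho$ points to a facet $\sigma'\ne\sigma$ of $\tau$. Then $Q_\rho\cap Q_\tau\subseteq Q_{\sigma'}\cap Q_\tau$. So $Q_\tau$ meets $N(K')$ exactly in the facets shared with these cubes $Q_{\sigma'}$. They include the facet opposite to $Q_\sigma$ but not the one facing it.

Similarly, $Q_\sigma$ meets $N(K')\cup Q_\tau$ exactly in the facets shared with $Q_\tau$ and with the cubes of the facets of $\sigma$. The facet opposite to $Q_\tau$ is not among them. Both additions are therefore single moves, and (a) applies.
\end{proof}

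\subsection{Following an isotopy}

As in~\cite{hvv,dhv}, we smooth the manifolds and then discretize a smooth isotopy between them.

For a finite set $V\subseteq\varepsilon\Z^3$, let $K(V)$ consist of all faces of the $\varepsilon$-grid whose vertices lie in $V$, rescaled to the unit grid. Call $v\in V$ \emph{removable} if there is a vector $e$ of length $\varepsilon$ parallel to an axis such that $v-e\notin V$ and
\[
x+e\in V\quad\text{for all $x\in V$ with $x-v\perp e$ and $\|x-v\|_\infty\le\varepsilon$.}
\]
The faces of $K(V)$ containing $v$ then come in pairs $\sigma$, $\sigma+[0,1]e$, with $\sigma$ perpendicular to $e$. Removing these pairs in order of decreasing dimension collapses $K(V)$ to $K(V\setminus\{v\})$. By Lemma~\ref{l:single}(d), deleting a removable point preserves the $\approx$-class of $N(K(V))$. We denote this class by $[V]$.

\begin{proof}[Proof of Theorem~\ref{t:half}]
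\emph{Smoothing.} Translate $N(X)$ so that each cube is centered at its label $(a,b,c)$. Let $f_X$ be the convolution of its indicator function with $\eta(x_1)\eta(x_2)\eta(x_3)$, where $\eta\ge0$ is smooth, has integral $1$, and is positive exactly on $(-\frac14,\frac14)$.

The function $f_X$ is independent of $x_i$ while $x_i$ is within $\frac14$ of an integer. Between consecutive integers it is monotone in $x_i$, increasing towards the even one. If $0<f_X(x)<1$, then two adjacent cubes of different colors have positive weight at $x$. All contributions to the partial derivative in their direction have the same sign, so $\nabla f_X(x)\ne0$.

Thus $M_X=\{f_X\ge\frac12\}$ is a smooth manifold. It is ambient isotopic to $N(X)$, and hence to $X$. Indeed, the boundaries of $M_X$ and $N(X)$ are crossed by the same flow lines of the field $-(\sin\pi x_1,\sin\pi x_2,\sin\pi x_3)$, once each.

\emph{The ends of the isotopy.} Let $1/\varepsilon$ be a positive multiple of $4$, and put $V_X=M_X\cap\varepsilon\Z^3$. We claim that $[V_X]$ is the class of $X$.

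The set $Z=\{f_X=1\}$ is $N(X)$ with its even layers given thickness $\frac12$ and its odd layers thickness $\frac32$, in all three directions. In the $\varepsilon$-grid it arises from $N(X)$ by three stretchings, with every layer repeated at least twice. For $W=Z\cap\varepsilon\Z^3$, the complex $K(W)$ is therefore the rescaled $Z$. By Lemma~\ref{l:single}(c), $[W]$ is the class of $X$.

Delete the points of $V_X\setminus W$ in order of increasing $f_X$, breaking ties by decreasing $\sum_i\operatorname{dist}(x_i,2\Z)$. When $v$ is to be deleted, choose $i$ with $\partial_if_X(v)\ne0$, and let $e$ point along this axis towards the nearest even integer. The coordinate $v_i$ is more than $\frac14$ away from the integers. So $v-e$ is absent. If $x$ is present and $x_i=v_i$, then $x+e$ lies in $W$ or comes later than $x$, so it is present too. Hence $v$ is removable, which proves the claim.

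\emph{The isotopy.} In dimension three, smooth compact submanifolds that are ambient isotopic are smoothly ambient isotopic~\cite{moise,munkres}. Let $\Phi_t$, $t\in[0,1]$, be a smooth ambient isotopy taking $M_X$ to $M_Y$, and put $f_t=f_X\circ\Phi_t^{-1}$. By compactness we can choose $\varepsilon$ so small that, whenever $f_t(v)=\frac12$, some partial derivative of $f_t$ has no zero on $v+[-\varepsilon,\varepsilon]^3$.

Say that $V\subseteq\varepsilon\Z^3$ \emph{fits} $t$ if it contains all lattice points with $f_t>\frac12$ and none with $f_t<\frac12$. In such a set every point with $f_t=\frac12$ is removable, by the choice of $\varepsilon$. So all sets that fit $t$ have the same class. If $t'$ is close to $t$, then every set that fits $t'$ also fits $t$. The class is therefore independent of $t$. Since $V_X$ fits $0$ and $V_Y$ fits $1$, we get $X\approx Y$.

Finally, every animal is ambient isotopic to a cube~\cite{alexander,moise}, and a $2\times2\times2$ box reduces to one cube by seven single moves.
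\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Moves preserve the isotopy class by Lemma~\ref{l:isotopy}. Conversely, let $X$ and $Y$ be ambient isotopic. Proposition~\ref{p:stretch}, applied in the three directions, connects $X$ to $2X$ and $Y$ to $2Y$ by moves of the required kind. Theorem~\ref{t:half} connects $2X$ to $2Y$.
\end{proof}

\subsection{The polynomial bound}

Theorem~\ref{t:general} already implies the first sentence of Theorem~\ref{t:main}. For the bounds we also use exchanges of two nearby cubes that preserve the property of being an animal but need not be $3$-moves.

All homology in this subsection has coefficients in $\Z/2$. If a complex $K$ is acyclic, then $N(K)$ is an acyclic manifold. Its boundary is then a sphere, and $N(K)$ is an animal by Alexander's theorem~\cite{alexander}.

Call $K$ \emph{tunnel-free} if $H_1(K)=0$. A \emph{growth step} adds one of the following to a complex:
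\begin{itemize}
\item[(G1)] a vertex, or a square or cube whose boundary is present;
\item[(G2)] an edge joining two different components;
\item[(G3)] an edge together with a square containing it, whose other three edges are present.
\end{itemize}
Growth steps keep a complex tunnel-free. The inverse of an elementary collapse consists of one or two growth steps. We need two lemmas.

\begin{lemma}\label{l:model}
Let $K_0,\dots,K_m$ be tunnel-free complexes in a box $\Omega$ with $\nu$ grid vertices. Suppose that $K_0$ is acyclic, that $K_m=\emptyset$, and that consecutive complexes differ by a growth step in one direction or the other. Then $N(K_0)$ can be transformed to a single cube inside $N(\Omega)$ by $O(m\nu)$ steps of the kind allowed in Theorem~\ref{t:main}.
\end{lemma}

\begin{lemma}\label{l:cut}
Let $X$ be an animal with $n$ cubes. There is a sequence as in Lemma~\ref{l:model} such that $N(K_0)$ is a stretching of $N(X)$, the box $\Omega$ has sides $O(n)$, and $m=O(n^3)$.
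\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:model}]
A \emph{model} of a tunnel-free complex $K$ consists of all vertices of $\Omega$, all edges of $K$, a minimal set $T$ of further edges of $\Omega$ making the graph connected, and a maximal set $F$ of squares of $K$ supporting no nonzero 2-cycle. Every model is acyclic.

We obtain a model of $K_0$ by collapsing its cubes from the top down and then attaching the missing vertices one by one, each with an edge. A model of $K_m$ is a tree, which collapses to a vertex. These are $O(\nu)$ operations, each changing two adjacent cubes of the expansion.

Next we update the model along the sequence. Vertices, cubes and inserted squares in (G1) require no change. If a square of $F$ is deleted in (G1), its boundary still bounds in the smaller complex, so we can exchange it for another square. An edge deleted in (G2) is simply transferred to $T$. An edge inserted in (G2) is transferred from $T$, or else exchanged for a suitable edge of $T$. In (G3) we add or remove both faces, which changes two adjacent cubes. This is possible because an edge being inserted cannot lie in $T$, and a square being deleted has a free edge and so must lie in $F$.

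It remains to make the exchanges local. We use the parity argument for connectivity of boundaries, as in Tim\'ar~\cite{timar}.

Suppose that an edge $e$ replaces an edge $e'$. Let $L$ be the model without $e'$, and let $\Pi$ be the set of edges of $\Omega$ joining the two components of $L$. Then $e,e'\in\Pi$, and adding any one edge of $\Pi$ to $L$ gives an acyclic complex. Any two edges of $\Pi$ are joined by a chain in $\Pi$ whose consecutive edges lie on a common square. Otherwise, a nonempty proper subset of $\Pi$ would meet every square evenly. It would then be the coboundary of a function on the vertices of $\Omega$ that is constant on both components of $L$, which is impossible. We pass from $e'$ to $e$ along such a chain.

Suppose that a square $\sigma$ replaces a square $\sigma'$. Let $L$ be the model with $\sigma$ added. It has exactly one nonzero 2-cycle $\Pi$, and $\sigma,\sigma'\in\Pi$. Deleting any one square of $\Pi$ from $L$ gives an acyclic complex. By its uniqueness, $\Pi$ is connected through shared edges. We move the deleted square from $\sigma$ to $\sigma'$ along a chain in $\Pi$.

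Each exchange thus takes $O(\nu)$ steps through acyclic complexes. Every such step changes two cubes of the expansion that share facets with a common third cube. These two cubes lie in a box of size $1\times2\times2$ or $1\times1\times3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cut}]
We begin with a planar fact. \emph{A contractible planar complex $D$ can be grown from any nonempty connected subcomplex, using (G2) only to attach new isolated vertices.} To see this, first attach all missing vertices. The edges still missing then form a forest in the dual graph of $D$. If this forest has an edge, it has a leaf other than the outer face, and (G3) applies to that square. When no edge is missing, add the remaining squares.

For a connected planar complex $C$, let $\overline C$ be the contractible complex obtained by filling its holes.

\emph{The initial complex.} Insert the union between any two consecutive horizontal layers of $X$. Now any two consecutive layers are nested. Repeat each nonempty layer $2r+2$ times, where $r$ is the number of its components, and let $K_0$ be the result. It is an animal by Lemma~\ref{l:single}, and $N(K_0)$ is a stretching of $N(X)$. The numbers $r$ add up to at most $3n$, so the bounding box $\Omega$ of $K_0$ has sides $O(n)$.

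\emph{Cutting.} Consider the slab formed by one repeated layer $Z$, with heights shifted so that it is $Z\times[-r-1,r+1]$. Number the components $C_1,\dots,C_r$ of $Z$ so that those inside the holes of $C_i$ have larger indices than $i$. For $i=r,\dots,1$ we do the following.

First add the two \emph{lids} $\overline C_i\times\{\pm i\}$, obtaining $K^+$. Then remove $C_i\times(-i,i)$, obtaining $K^-$. The components inside $C_i$ have already been removed at the heights $\pm i$. So the lids meet the previous complex exactly in $C_i\times\{\pm i\}$, and the planar fact lets us add them by growth steps.

We check that $K^-$ is tunnel-free and that $K^+$ can be grown from it. Let $\alpha$ be a vertical segment joining the lids over a vertex of $C_i$. The lids together with $\alpha$ are contractible, so $K^-\cup\alpha$ is a retract of $K^+$. Therefore $H_1(K^-\cup\alpha)=0$. It follows that $K^-$ is tunnel-free and that the two lids lie in different components of $K^-$. Starting from $K^-$, build $C_i\times[-i,i-1]$ upwards by inverse collapses. In the last unit slab, add one vertical edge by (G2), the other vertical edges by (G3) along a spanning tree of $C_i$, and the remaining faces by (G1).

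\emph{Removing the pieces.} After all slabs are cut, the complex misses the middle plane of each slab. Every component now lies around the meeting plane of two nested layers $Z'\subseteq Z$, where $Z'$ may be empty. On one side of this plane it consists of a cylinder over a component $C$ of $Z$, closed by a lid. On the other side it consists of cylinders over the components of $Z'$ contained in $C$, each closed by its own lid.

Such a component can be grown from the empty set. Grow the lid $\overline C$ from a vertex, build the cylinders by inverse collapses, and add the other lids. Reversing these steps removes the components one at a time, through tunnel-free complexes.

Each face of $\Omega$ is added or removed a bounded number of times, so $m=O(n^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $X$ be an animal with $n$ cubes, and take $K_0$ from Lemma~\ref{l:cut}. We perform
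\[
X\longrightarrow2X\longrightarrow2N(X)\longrightarrow N(X)\longrightarrow N(K_0).
\]
The first, third and fourth arrows take $O(n^2)$ moves by Proposition~\ref{p:stretch}. The second is given by Lemma~\ref{l:single}(c). There each pair of consecutive layers $A,B$ is shifted $O(n)$ times, at a cost of $O(|A\sd B|)$ single moves per shift, so this arrow also takes $O(n^2)$ moves. All these moves are $3$-moves inside a box of side $O(n)$.

Finally, Lemma~\ref{l:model} with $m,\nu=O(n^3)$ transforms $N(K_0)$ to a single cube in $O(n^6)$ steps inside $N(\Omega)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{alexander} J. W. Alexander. On the subdivision of 3-space by a polyhedron. \emph{Proc. Nat. Acad. Sci. USA} 10 (1924), 6--8.
\bibitem{bing} R. H. Bing. Some aspects of the topology of 3-manifolds related to the Poincar\'e conjecture. In \emph{Lectures on Modern Mathematics II}, Wiley, 1964.
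\bibitem{dhv} J. P. D\'iaz, G. Hinojosa and A. Verjovsky. Cubulated moves for 2-knots. arXiv:1708.07761.
\bibitem{dh} A. Dumitrescu and E. Hilscher. Animal testing. In \emph{Proc. ISAAC 2011}, Springer, 2011.
\bibitem{furch} R. Furch. Zur Grundlegung der kombinatorischen Topologie. \emph{Abh. Math. Sem. Univ. Hamburg} 3 (1924), 69--88.
\bibitem{hvv} G. Hinojosa, A. Verjovsky and C. Verjovsky Marcotte. Cubulated moves and discrete knots. arXiv:1302.2133.
\bibitem{jvrw} E. J. Janse van Rensburg and S. G. Whittington. The BFACF algorithm and knotted polygons. \emph{J. Phys. A} 24 (1991), 5553--5567.
\bibitem{latecki} L. J. Latecki. 3D well-composed pictures. \emph{Graphical Models and Image Processing} 59 (1997), 164--172.
\bibitem{moise} E. E. Moise. \emph{Geometric Topology in Dimensions 2 and 3}. Springer, 1977.
\bibitem{munkres} J. Munkres. Obstructions to the smoothing of piecewise-differentiable homeomorphisms. \emph{Ann. of Math.} 72 (1960), 521--554.
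\bibitem{nakamura} A. Nakamura. A solution to the animal problem. Technical report MItech-TR-53, 2010.
\bibitem{nmi} A. Nakamura, K. Morita and K. Imai. B-problem. Technical report, 2006.
\bibitem{oconnell} J. O'Connell, F. Sullivan, D. Libes, E. Orlandini, M. C. Tesi, A. L. Stella and T. L. Einstein. Self-avoiding random surfaces: Monte Carlo study using oct-tree data-structure. \emph{J. Phys. A} 24 (1991).
\bibitem{orourke} J. O'Rourke. The computational geometry column \#4. \emph{ACM SIGGRAPH Computer Graphics} 22 (1988).
\bibitem{rkn} A. Rosenfeld, T. Y. Kong and A. Nakamura. Topology-preserving deformations of two-valued digital pictures. \emph{Graphical Models and Image Processing} 60 (1998), 24--34.
\bibitem{rs} C. P. Rourke and B. J. Sanderson. \emph{Introduction to Piecewise-Linear Topology}. Springer, 1972.
\bibitem{tancer} M. Tancer. Pach's animal problem within the bounding box. arXiv:2402.18212.
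\bibitem{timar} \'A. Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141 (2013), 475--480.
\end{thebibliography}

\end{document}
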